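\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Concavity and strict concavity for $p$-Laplace equations]{Concavity and strict concavity for $p$-Laplace equations beyond concave nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u>0$ solve $-\Delta_pu=f(u)$ in a bounded convex domain with zero boundary values, let $F(t)=\int_0^tf$ and $\varphi'=F^{-1/p}$. Borrelli, Mosconi and Squassina proved that $\varphi(u)$ is concave if $F^{1/p}$ is concave and $F/f$ is convex. Assuming only that $F/f$ is convex, we show that $\varphi(u)$ is concave for every positive local minimiser of the energy, and for at least one solution whenever the problem is solvable. We also prove, in every dimension, that the concavity is strict and that $u$ has exactly one critical point, unless $u$ reaches a zero of $f$. The results cover the $p$-torsion function, the first eigenfunction and the whole subcritical Lane--Emden range.
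\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\R^N$, $N\ge2$, be bounded, open and convex, and let $p>1$. We study how the convexity of $\Omega$ is inherited by the solutions of
\be\label{P}
\begin{cases}
-\Delta_pu=f(u)&\text{in $\Omega$,}\\
u>0&\text{in $\Omega$,}\\
u=0&\text{on $\partial\Omega$.}
\end{cases}
\ee
For $p=2$ the classical results are the concavity of the square root of the torsion function \cite{Mak,Ken} and of the logarithm of the first eigenfunction \cite{BL,Kor}. Sakaguchi \cite{Sak} extended both to all $p>1$. Some condition on $f$ is needed, since the super-level sets of a solution may fail to be convex \cite{HNS}, even when the solution is strictly stable \cite{Zha}.

Set
\be\label{phi}
F(t)=\int_0^tf(s)\,ds,\qquad \varphi(t)=\int_1^tF(s)^{-1/p}\,ds.
\ee
The main theorem of Borrelli, Mosconi and Squassina \cite[Theorem 1.2]{BMS} states that $\varphi(u)$ is concave if $\partial\Omega$ is $C^2$, $f\ge0$ is H\"older continuous, $F^{1/p}$ is concave, and $F/f$ is convex up to the first positive zero of $f$. Mosconi, Riey and Squassina \cite{MRS} treated arbitrary convex domains and anisotropic operators under the same two structural conditions.

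These results have two limitations. First, the concavity of $F^{1/p}$ forces $f(t)/t^{p-1}$ to be non-increasing, so it excludes every reaction that is superlinear somewhere. Second, they do not tell whether the maximum of $u$ is attained at a single point, a question on which the degeneracy of $\Delta_p$ defeats the constant rank theorem. This was settled for $N=2$ in \cite{BMS2}, by a reflection argument which is shown there to break down for $N=3$. We address both issues.

\subsection{Main results}
Our only assumption on the reaction is
\be\tag{H}\label{H}
\begin{gathered}
f\in C^0([0,+\infty)),\quad f>0\text{ on }(0,M),\quad f=0\text{ on }[M,+\infty),\\
F/f\text{ is convex on }(0,M),
\end{gathered}
\ee
for some $M\in(0,+\infty]$. A \emph{solution} of \eqref{P} is a weak solution in $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. Testing with $(u-M)_+$ shows that $u\le M$. Let
\[
J(z)=\int_\Omega\frac1p|\nabla z|^p-F(z)\,dx .
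\]
We say that a solution $u$ \emph{minimises from above} if, for some $\eps>0$,
\[
J(u)\le J(z)\qquad\text{for all $z\in W^{1,p}_0(\Omega)$ with $u\le z\le u+\eps$ and $\|\nabla(z-u)\|_p\le\eps$.}
\]
Every solution which is a local minimiser of $J$, in $W^{1,p}_0$ or in $L^\infty$, has this property.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^N$ be bounded, open and convex, and let $f$ satisfy \eqref{H}.
\begin{enumerate}
\item If \eqref{P} has a solution, then it has a solution $u$ such that $\varphi(u)$ is concave.
\item If a solution $u$ minimises from above, then $\varphi(u)$ is concave. When $F^{1/p}$ is concave, every solution minimises from above.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $\Omega$ and $f$ be as in Theorem \ref{T1}. Let $u$ be a solution of \eqref{P} such that $\varphi(u)$ is concave, and let $K=\{u=\max u\}$.
\begin{enumerate}
\item In $\Omega\setminus K$ the function $u$ is $C^2$, $\nabla u\neq0$, and $D^2\varphi(u)$ is negative definite.
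\item If $\max u<M$, then $K$ is a single point. Hence $u$ has exactly one critical point and $\varphi(u)$ is strictly concave in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}(Comparison with previous results)

Under the assumptions of \cite[Theorem 1.2]{BMS}, $f$ vanishes beyond its first positive zero and weak solutions are bounded. That theorem is therefore contained in Theorem \ref{T1}\,(2). The new point in Theorem \ref{T1} is that $F^{1/p}$ need not be concave.

For $p=2$ and $f(t)=t^q$ with $q>1$ subcritical, a power concave solution was found by Lin \cite{Lin} in the plane and by Lee and V\'azquez \cite{LV} in any dimension. In the plane this problem has recently been shown to have only one solution \cite{BCDT,CLPZZ}. Gallo, Mosconi and Squassina \cite{GMS} treated $\sigma(t^q-t)$ and $t\log t^2$, again for $p=2$, and asked more generally whether at least one solution has convex super-level sets. Theorem \ref{T1}\,(1) gives a positive answer for the class \eqref{H} and all $p>1$. For superlinear reactions and $p\ne2$ we know only of the partial results in \cite{GS}.

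Theorem \ref{T2} was proved in \cite{BMS2} for $N=2$, with $F^{1/p}$ concave and $f$ positive and locally $C^{1,\alpha}$; see \cite{GMSW} for related results on stable solutions. For smooth $f$, part (1) is essentially the constant rank theorem \cite{CF,KL,BG}. The main novelty is part (2). For $N\ge3$ and general $p$ it is, to our knowledge, new even for the torsion function and the first eigenfunction.
\end{remark}

\begin{remark}(On the assumptions)

The convexity of $F/f$ cannot be omitted from Theorem \ref{T1}\,(2), because the strictly stable solutions of \cite{Zha} minimise from above. The condition $\max u<M$ is automatic if $f>0$ on $(0,+\infty)$, and it cannot be omitted from Theorem \ref{T2}\,(2); see Example \ref{ex2}. When $F^{1/p}$ is not concave, we do not claim that $\varphi(u)$ is concave for every solution, or for every mountain pass solution.
\end{remark}

\subsection{Outline of the proof}
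The method of Alvarez, Lasry and Lions \cite{ALL} shows that the concave envelope of $\varphi(u)$ is a subsolution, and concludes by comparison. Under \eqref{H} alone there is no comparison principle. We therefore join $u$ to its envelope by an increasing continuous path of subsolutions, along which the energy cannot exceed $J(u)$. If $u$ minimises from above, the path initially consists of solutions touching $u$, and this forces it to be constant. The path is made of the sup-convolutions familiar from Brunn--Minkowski inequalities \cite{CCS}. A related use of stability, for drops in convex potentials, appears in \cite{DG}.

For Theorem \ref{T2}, let $w=\max\varphi(u)-\varphi(u)$ and let $\nu$ be the least eigenvalue of $D^2w$. As in the approach of \cite{SW} to the constant rank theorem, we derive a differential inequality for an eigenvalue of the Hessian. We keep track of how it degenerates when $\nabla w\to0$, and a barrier argument then gives $\nu/w\to+\infty$ at $K$. If $K$ contained a segment, $w$ would vanish to infinite order at its midpoint, which the equation forbids.

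Finally, Theorem \ref{T2} implies that concavity persists under small perturbations. This allows us to adapt to $p\ne2$ the continuation scheme of \cite{Lin,GMS}.

\subsection{Structure of the paper and notations}
Section \ref{sec2} contains examples, Section \ref{sec3} the preliminary material, and Section \ref{sec4} the proofs of the theorems.

We write $p'=p/(p-1)$, and $p^*=Np/(N-p)$ if $p<N$, $p^*=+\infty$ otherwise. The first Dirichlet eigenvalue of $-\Delta_p$ in $D$ is $\lambda_1(D)$. Functions in $W^{1,p}_0(D)$ are extended by zero. A smooth convex domain is \emph{strongly convex} if its principal curvatures are positive. The positive constants $c,C$ may change from line to line.

\section{Examples and applications}\label{sec2}

\begin{ex}
Let $f(t)=t^q$, so that $F/f$ is linear, and let $\alpha=(p-1-q)/p$. In any bounded convex domain:
\begin{itemize}
\item if $0\le q<p-1$, then $u^\alpha$ is strictly concave;
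\item if $p-1<q<p^*-1$, then \eqref{P} is solvable by minimising the Sobolev quotient, so it has a solution with $u^\alpha$ strictly convex.
\end{itemize}
Likewise, the first eigenfunction of $-\Delta_p$ is strictly log-concave. All these functions have exactly one critical point.
\end{ex}

\begin{ex}\label{ex2}
Let $f(t)=\lambda\,t^a(1-t)_+^b$ with $a\ge0$ and $b,\lambda>0$. On $(0,1)$,
\[
\frac{F(t)}{f(t)}=t\int_0^1s^a\exp\Big(b\sum_{n\ge1}\frac{1-s^n}{n}\,t^n\Big)\,ds
\]
is a power series with non-negative coefficients, so \eqref{H} holds. If $a>p-1$, as for the Zeldovich equation $-\Delta u=\lambda u^2(1-u)$, then $F^{1/p}$ is not concave. For large $\lambda$ the minimisers of $J$ among non-negative functions are positive solutions, and Theorem \ref{T1}\,(2) applies to each of them.

If $p>2$, $a=p-1$, $b=1$ and $\lambda$ is large, the solution equals $M=1$ on an open set \cite{KV}.
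\end{ex}

\begin{ex}
Let $F(t)=t^a(1+t)^{b-a}$ with $p<b<p^*$ and $a>b$. Then $F/f=t(1+t)/(a+bt)$ is convex. Proposition \ref{super} and Theorem \ref{T2} give a solution with $\varphi(u)$ strictly concave, even when $a>p^*$.
\end{ex}

\section{Preliminaries}\label{sec3}

\subsection{Standard tools}
Bounded weak solutions of $-\Delta_pz=h\in L^\infty$ satisfy $C^{1,\alpha}$ estimates in the interior \cite{Tol} and, for zero boundary values in a smooth domain, up to the boundary \cite{Lie}. Where $\nabla z\neq0$ and $h$ is H\"older continuous, Schauder theory gives $C^{2,\alpha}$ estimates for some $\alpha>0$. If $z,h\ge0$, the strong minimum principle and Hopf's lemma hold \cite{Vaz}.

We will use Picone's inequality $|\nabla z|^{p-2}\nabla z\cdot\nabla(y^p/z^{p-1})\le|\nabla y|^p$, valid for $z>0$, $y\ge0$. If $z>0$ is continuous and $-\Delta_pz=h\ge0$ in $D$, it gives
\be\label{picone}
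\int_D\frac{h}{z^{p-1}}\,y^p\,dx\le\int_D|\nabla y|^p\,dx\qquad\text{for all }0\le y\in W^{1,p}_0(D).
\ee

\begin{lemma}\label{lip}
Let $D$ be bounded, open and convex, and let $z\in W^{1,p}_0(D)$ satisfy $0\le z\le1$ and $0\le-\Delta_pz\le C_0$. Then $z$ is Lipschitz in $\R^N$, with a constant depending only on $N,p,C_0$.
\end{lemma}

\begin{proof}
Let $\beta$ be smooth on $[0,1]$ with $\beta'\ge1$, $\beta(0)=0$ and $-((\beta')^{p-1})'=C_0$. If $d$ is the distance from a supporting hyperplane of $D$, comparison in $D\cap\{d<1\}$ gives $z\le\beta(d)$. Hence $z\le C\dist(\cdot,\partial D)$. Now apply the rescaled interior gradient estimate in the ball of centre $x$ and radius $\frac12\min\{1,\dist(x,\partial D)\}$.
\end{proof}

In particular, solutions of \eqref{P} are Lipschitz in $\overline\Omega$ and $C^1$ in $\Omega$.

\subsection{The transformation $\varphi$}
Assume \eqref{H}. Since $F/f$ is convex and positive, $f$ is locally Lipschitz in $(0,M)$. Let $\psi=\varphi^{-1}$ and $\varphi(0)=\varphi(0^+)\in[-\infty,0)$. For $t\in(0,M)$ define
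\[
Q(t)=\frac{t\,f(t)}{F(t)},\qquad k(\varphi(t))=\frac{1}{(F^{1/p})'(t)}=\frac{p\,F(t)^{1-1/p}}{f(t)}.
\]

\begin{lemma}\label{lemf}
The function $k$ is convex, and $k(\varphi(0)^+)=0$ if $\varphi(0)$ is finite. Moreover $F/f$ is non-decreasing and $Q$ is non-increasing. Set $q_0=Q(0^+)$ and, if $M=+\infty$, $q_\infty=Q(+\infty)$.
\begin{enumerate}
\item $F^{1/p}$ is concave if and only if $q_0\le p$. In this case $f(t)/t^{p-1}$ is non-increasing.
\item If $M=+\infty$ and $q_\infty\ge p$, then $F^{1/p}$ is convex and $f(t)/t^{p-1}$ is non-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex function $R=F/f$ has a limit in $[0,+\infty]$ at $0$. The limit is $0$, because $1/R=(\log F)'$ is not integrable there. Hence $R$ and $R(t)/t=1/Q(t)$ are non-decreasing, $\inf R'=1/q_0$, and $\sup R'=1/q_\infty$ if $M=+\infty$. Differentiating $k\circ\varphi=pRF^{-1/p}$ gives
\[
k'=p\,R'\circ\psi-1\qquad\text{a.e.}
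\]
So $k$ is convex, it is non-decreasing exactly when $q_0\le p$, and it is non-increasing when $q_\infty\ge p$. Together with $f/t^{p-1}=p\,(F^{1/p}/t)^{p-1}(F^{1/p})'$, this proves (1) and (2). Finally, if $k(\varphi(0)^+)>0$, then $F^{1/p}(t)\le Ct$ near $0$, so $\varphi(0)=-\infty$.
\end{proof}

For $\xi\ne0$ let
\[
A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad b(\xi)=p+(p-1)|\xi|^p.
\]
We have $\psi''/\psi'=1/k$ and $f(\psi)/(\psi')^{p-1}=p/k$. As observed in \cite{BMS}, it follows that
\be\label{transf}
\Delta_p\psi(v)+f(\psi(v))=\psi'(v)^{p-1}\Big(\tr\big(A(\nabla v)D^2v\big)+\frac{b(\nabla v)}{k(v)}\Big)
\ee
for every $v\in C^2$, at the points where $\nabla v\ne0$ and $0<\psi(v)<M$. If $u$ solves \eqref{P}, then in $\{\nabla u\ne0\}$ we have $u<M$, the function $v=\varphi(u)$ is locally $C^{2,\alpha}$, and both sides of \eqref{transf} vanish.

\subsection{Viscosity and weak subsolutions}
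The next lemma is a variant of the result of Julin and Juutinen \cite{JJ}, and we follow their argument. No test is required at critical points.

\begin{lemma}\label{visc}
Let $z,h\in C^0(\overline\Omega)$ be non-negative, with $z=0$ on $\partial\Omega$. Suppose that $-\Delta_p\eta(x)\le h(x)$ whenever $\eta\in C^2$ touches $z$ from above at $x\in\Omega$ and $\nabla\eta(x)\ne0$. Then $z\in W^{1,p}_0(\Omega)$ and $-\Delta_pz\le h$ weakly.
\end{lemma}

\begin{proof}
Fix $r>\max\{2,p'\}$ and $\Omega'\Subset\Omega$, and let
\[
z^\eps(x)=\max_{y\in\overline\Omega}\Big(z(y)-\frac{|x-y|^r}{r\eps}\Big).
\]
These functions are semiconvex and decrease uniformly to $z$. The maximum points $y$ tend to $x$ uniformly as $\eps\to0$. At a point $x\in\Omega'$ of twice differentiability, $|\nabla z^\eps|=|x-y|^{r-1}/\eps$ and
\[
D^2z^\eps\ge-C_\eps|\nabla z^\eps|^{\frac{r-2}{r-1}}I.
\]
If also $\nabla z^\eps(x)\neq0$, translating test functions from $x$ to $y$ gives $-\Delta_pz^\eps(x)\le h(x)+\omega_\eps$, where $0\le\omega_\eps\to0$.

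Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,+\infty)$. Set $a_\delta(\xi)=\chi(|\xi|/\delta)|\xi|^{p-2}\xi$. The matrix $Da_\delta$ is symmetric and non-negative, and since $h\ge0$,
\[
\tr\big(Da_\delta(\nabla z^\eps)D^2z^\eps\big)\ge-h-\omega_\eps-C_\eps\,\delta^{\,p-1-\frac1{r-1}}\qquad\text{a.e. in }\Omega'.
\]
By semiconvexity, mollification and Fatou's lemma, the same lower bound holds for the distribution $\operatorname{div}a_\delta(\nabla z^\eps)$. The exponent of $\delta$ is positive, so $-\Delta_pz^\eps\le h+\omega_\eps$ weakly in $\Omega'$.

By Caccioppoli's inequality, $z^\eps\rightharpoonup z$ in $W^{1,p}_{\rm loc}$. Testing with $\zeta\,(z^\eps-z)$, where $\zeta\ge0$ is a cut-off, and using the monotonicity of $-\Delta_p$, we see that the convergence is strong. Thus $-\Delta_pz\le h$ weakly. Testing with the compactly supported function $(z-\delta)_+$ gives $\|\nabla(z-\delta)_+\|_p^p\le\int_\Omega hz\,dx$, whence $z\in W^{1,p}_0(\Omega)$.
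\end{proof}

\subsection{A Pohozaev type result}
In this subsection $N=1$ is allowed. We need a form of the Pohozaev identity that requires no smoothness of the boundary.

\begin{lemma}\label{poho}
Let $D\subseteq\R^N$ be nonempty, open and convex. Let $U\ge0$ be Lipschitz in $\R^N$, positive exactly in $D$, vanishing at infinity, and such that $-\Delta_pU=f(U)$ in $D$. Assume that $\nabla U\in L^p$, $F(U)\in L^1$ and $(1+|x|)f(U)\in L^{p'}(D)$, and set
\[
\mathcal P=\int_DN\,F(U)-\frac{N-p}{p}\,Uf(U)\,dx.
\]
If $D$ is bounded, then $\mathcal P>0$. If $D$ contains an infinite open cone, then $D=\R^N$ and $\mathcal P=0$.
\end{lemma}

\begin{proof}
For small $s>0$ let $U_s(x)=U(x+sV(x))$, where $V(x)=\alpha x+\beta$ is chosen as follows.
\begin{itemize}
\item If $D$ is bounded, $V=x-x_0$ with $x_0\in D$.
\item If $D\ne\R^N$ contains an open cone, $V=-e$ with $e$ interior to the recession cone of $D$.
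\item If $D=\R^N$, $V=\pm x$.
\end{itemize}
By convexity, $U_s$ vanishes outside $D$ and on $\Sigma_s=\{x\in D:\dist(x,\partial D)<cs\}$. Testing with $(U-\eps)_+$ and $(U_s-\eps)_+$ and letting $\eps\to0$, we see that $U$ and $U_s$ are admissible test functions. Hence $\int|\nabla U|^p=\int Uf(U)$ and, by the convexity of $|\xi|^p$,
\[
\frac{(1+\alpha s)^{p-N}-1}{p}\int_D|\nabla U|^p=\int_D\frac{|\nabla U_s|^p-|\nabla U|^p}{p}\ge\int_Df(U)(U_s-U)+\frac1{p'}\int_{\Sigma_s}|\nabla U|^p .
\]
As $s\to0$, $(U_s-U)/(s(1+|x|))\to V\cdot\nabla U/(1+|x|)$ in $L^p$. Since $\int V\cdot\nabla F(U)=-\alpha N\int F(U)$, we obtain
\[
\alpha\,\mathcal P\ge E:=\limsup_{s\to0}\frac1{p's}\int_{\Sigma_s}|\nabla U|^p.
\]
If $D=\R^N$ this gives $\mathcal P=0$. The other assertions follow once we show that $E>0$ when $D\ne\R^N$.

Suppose $E=0$, and test the equation in $D$ with $\zeta\min\{1,\dist(\cdot,\partial D)/(cs)\}$, where $\zeta\in C_c^\infty(\R^N)$. Since $|\Sigma_s\cap\operatorname{supp}\zeta|\le Cs$, H\"older's inequality shows that the term containing the gradient of the distance tends to $0$. Thus $-\Delta_pU=f(U)1_D\ge0$ in $\R^N$, contradicting the strong minimum principle.
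\end{proof}

\begin{lemma}\label{liou}
Let $p\le q<p^*$ and let $D\subseteq\R^N$ be an open convex set containing an infinite open cone. There is no Lipschitz function $U:\R^N\to[0,1]$, positive exactly in $D$, such that $U(0)=1$, $-\Delta_pU=q\,U^{q-1}$ in $D$, and $W=U^{(p-q)/p}$ is convex in $D$.
\end{lemma}

\begin{proof}
If $q=p$ this follows from \eqref{picone}, since $D$ contains arbitrarily large balls. Let $q>p$, and take a counterexample of least dimension; note that $q$ remains subcritical in lower dimensions. Extended by $+\infty$, $W$ is convex and lower semicontinuous in $\R^N$.

If $\{W\le2\}$ is unbounded, it contains a ray $\R_+e$, and $W$ is non-increasing in the direction $e$. Then $U(\cdot+se)$ increases, as $s\to+\infty$, to a function which is constant along $e$ and has all the listed properties in $D+\R e$. This is a counterexample in dimension $N-1$ or, for $N=1$, a positive constant solution. Both are impossible.

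Hence $W\ge c(1+|x|)$, that is, $U\le C(1+|x|)^{-p/(q-p)}$. Since $q<p^*$ means $pq/(q-p)>N$, we have $U\in L^q$. Moreover $((1+|x|)U^{q-1})^{p'}\le CU^q$, and Caccioppoli's inequality gives
\[
\int_{B_R}|\nabla U|^p\le C\int_{\R^N} U^q+CR^{N-pq/(q-p)}.
\]
Lemma \ref{poho} now yields $N-q(N-p)/p=0$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{A path of subsolutions}
Let $u$ be any solution of \eqref{P} and let $v=\varphi(u):\overline\Omega\to[-\infty,+\infty)$. For $t\in[0,1]$ and $x\in\overline\Omega$ define
\be\label{vt}
v_t(x)=\max\Big\{\sum_{i=0}^{N+1}\theta_iv(x_i):\ x_i\in\overline\Omega,\ \theta_i\ge0,\ \sum_i\theta_i=1,\ \sum_i\theta_ix_i=x,\ \theta_0\ge1-t\Big\},
\ee
with $0\cdot(-\infty)=0$. The maximum exists by upper semicontinuity. The family $v_t$ is non-decreasing in $t$, $v_0=v$, and $\hat v:=v_1$ is the concave envelope of $v$. By Carath\'eodory's theorem $N+1$ points suffice to compute $\hat v$, so
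\be\label{vt2}
v_t((1-s)y+sx)\ge(1-s)\,v(y)+s\,\hat v(x)\qquad\text{for }x,y\in\Omega,\ 0\le s\le t.
\ee

\begin{proposition}\label{path}
The function $u_t(x)=\psi(v_t(x))$ is continuous on $[0,1]\times\overline\Omega$. For each $t$,
\[
u_t\in W^{1,p}_0(\Omega),\qquad-\Delta_pu_t\le f(u_t)\ \text{ weakly},\qquad J(u_t)\le J(u).
\]
\end{proposition}

\begin{proof}
\emph{Continuity.} By compactness, $u_t(x)$ is jointly upper semicontinuous. If $x\in\partial\Omega$, all the $x_i$ with $\theta_i>0$ lie on $\partial\Omega$, so $u_t(x)=0$. Since $u_t\ge u$, continuity follows at the points with $x\in\partial\Omega$ or $t=0$.

Let $x\in\Omega$ and $t>0$. Take an optimal configuration in \eqref{vt}, with $x_i=x$ whenever $\theta_i=0$. All the $v(x_i)$ are finite, and
\[
\mathcal I=\{i:\theta_i>0,\ x_i\in\Omega\}
\]
is nonempty because $v_t(x)>\varphi(0)$. For $(t',x')$ near $(t,x)$, multiply the $\theta_i$ with $i\ge1$ by $\min\{1,t'/t\}$ and adjust $\theta_0$. Then move one $x_j$, $j\in\mathcal I$, so that the barycentre becomes $x'$. This proves lower semicontinuity.

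\emph{Subsolution property.} Let $\eta\in C^2$ touch $v_t$ from above at $x\in\Omega$, with $\xi=\nabla\eta(x)\ne0$, and take an optimal configuration as above. The function
\[
(y_i)\mapsto\eta\Big(\sum_i\theta_iy_i\Big)-\sum_i\theta_iv(y_i)
\]
has a local minimum at $(x_i)$. Hence, for $i\in\mathcal I$, $\nabla v(x_i)=\xi$ and $v$ is $C^2$ near $x_i$. Put $k_i=k(v(x_i))$ and $\bar k=\sum_{\mathcal I}\theta_ik_i>0$. Moving each $x_i$, $i\in\mathcal I$, by $k_i\zeta$ with $\zeta\in\R^N$, and keeping the other points fixed, we find
\[
\bar k^2D^2\eta(x)\ge\sum_{i\in\mathcal I}\theta_ik_i^2D^2v(x_i).
\]
Taking the trace against $A(\xi)$ and using the equation for $v$ gives $\tr(A(\xi)D^2\eta(x))\ge-b(\xi)/\bar k$.

Boundary points can carry positive weight only if $\varphi(0)$ is finite, and then $k(\varphi(0)^+)=0$. So the convexity of $k$ gives $k(v_t(x))\le\bar k$ in all cases, and
\[
\tr(A(\xi)D^2\eta(x))+b(\xi)/k(v_t(x))\ge0.
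\]
By \eqref{transf}, Lemma \ref{visc} applies to $z=u_t$ and $h=f(u_t)$.

\emph{Energy.} Let $\omega$ be the modulus of continuity of $f$ on $[0,\max u]$. For $s<s'$, we use the convexity of $|\xi|^p$ and test the inequality for $u_{s'}$ with $u_{s'}-u_s\ge0$:
\[
J(u_{s'})-J(u_s)\le\int_\Omega f(u_{s'})(u_{s'}-u_s)-F(u_{s'})+F(u_s)\le\omega(\|u_{s'}-u_s\|_\infty)\int_\Omega(u_{s'}-u_s).
\]
Summing over finer and finer partitions of $[0,t]$ gives $J(u_t)\le J(u)$.
\end{proof}

\subsection{Concavity of minimisers from above}

\begin{proof}[Proof of Theorem \ref{T1}\,(2)]
Let $u$ minimise from above. As $t\to0$ we have $u_t\to u$ uniformly, and
\[
\|\nabla u_t\|_p^p\le\int_\Omega f(u_t)\,u_t\,dx\to\|\nabla u\|_p^p,
\]
so $u_t\to u$ in $W^{1,p}_0(\Omega)$. Fix a small $t>0$. For $0\le\zeta\in C_c^\infty(\Omega)$ and small $s>0$ we get $J(u_t+s\zeta)\ge J(u)\ge J(u_t)$. Thus $u_t$ is also a supersolution, hence a solution of \eqref{P}.

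Let $x\in\Omega$ satisfy $\hat v(x)<\max v$, and let $L\ge\hat v$ be affine with $L(x)=\hat v(x)$. Then $\nabla L\ne0$. An optimal configuration for $\hat v(x)$ contains a point $y\in\Omega$ of positive weight, and necessarily $v(y)=L(y)$. Replace $y$ by the point of the segment $[y,x]$ closest to $x$ at which $v=L$.

Since $v\le v_t\le L$, the solutions $u\le u_t$ touch at $y$ with nonzero gradient. Near $y$ they are $C^2$, and their difference solves a linear uniformly elliptic equation with bounded coefficients. By the strong maximum principle, $v_t=v$ near $y$. Then \eqref{vt2} gives $v=L$ at $(1-s)y+sx$ for small $s>0$. By the choice of $y$, this forces $y=x$.

Therefore $v=\hat v$ outside the compact set $\hat K=\{\hat v=\max v\}\subset\Omega$, and $u=\max u$ on $\partial\hat K$. Since $-\Delta_pu\ge0$, we have $u=\max u$ on all of $\hat K$. Hence $v=\hat v$ is concave.

Finally, let $F^{1/p}$ be concave, let $u$ be any solution, and let $z\ge u$ be a bounded function in $W^{1,p}_0(\Omega)$. By \eqref{picone} and Lemma \ref{lemf},
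\[
J(z)-J(u)\ge\int_\Omega\int_{u}^{z}\Big(\frac{f(u)}{u^{p-1}}-\frac{f(s)}{s^{p-1}}\Big)s^{p-1}\,ds\,dx\ge0.\qedhere
\]
\end{proof}

\subsection{The least eigenvalue of the Hessian}
In this subsection and the next, $u$ is as in Theorem \ref{T2} and $v=\varphi(u)$. The function $w=\max v-v\ge0$ is convex and $C^1$, and its critical set is $K=\{w=0\}$. In $\Omega\setminus K$ it is locally $C^{2,2\beta}$ for some $\beta\in(0,1/2)$, and it solves
\be\label{eqw}
\tr\big(a(\nabla w)D^2w\big)=\frac1{\kappa(w)},\qquad a=\frac Ab,\quad\kappa(s)=k(\max v-s).
\ee
Here $\kappa$ is convex. Let $\nu\ge0$ be the least eigenvalue of $D^2w$, a continuous function in $\Omega\setminus K$. Writing $Da[\zeta]$ for the derivative of $a$ in the direction $\zeta$, we set
\[
\mathcal L\eta=\tr\big(a(\nabla w)D^2\eta\big)+\tr\big(Da(\nabla w)[\nabla\eta]\,D^2w\big).
\]

Let $\mathcal C$ be a compact subset of $\Omega\cap\{u<M\}$. Near $w(\mathcal C)$, the function $\kappa$ is Lipschitz and bounded away from $0$. Let $\sigma=a^{1/2}$, a smooth symmetric matrix for $\xi\neq0$. By the homogeneity of $A$, the convexity of $w$ and \eqref{eqw},
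\be\label{bounds}
|D^j\sigma(\nabla w)|\le C|\nabla w|^{\frac{p-2}2-j}\quad(j=0,1,2),\qquad|D^2w|\le C|\nabla w|^{2-p}\qquad\text{in }\mathcal C\setminus K.
\ee

\begin{lemma}\label{key}
There is $C$, depending on $u$, $f$ and $\mathcal C$, with the following property. If $\eta\in C^2$ touches $\nu$ from below at $x\in\mathcal C\setminus K$, then at $x$
\be\label{ineq}
\mathcal L\eta\le C\Big(\nu+\frac{\nu^2}{|\nabla w|^2}+\big(\nu\,|\nabla w|^{p-3}+|\nabla w|^{p-1}\big)|\nabla\eta|\Big).
\ee
\end{lemma}

\begin{proof}
Since $\kappa$ is merely convex, we use second differences instead of differentiating \eqref{eqw}.

\emph{Step 1: penalisation.} We may assume that $x$ is the only minimum point of $\nu-\eta$ in $\overline B_r(x)$, and that $\overline B_{2r}(x)\subset\Omega\setminus K$. For $z\in\overline B_r(x)$ and $0<|h|\le r$ set
\[
\Phi_\eps(z,h)=\frac{w(z+h)+w(z-h)-2w(z)}{|h|^2}-\eta(z)+P_\eps(h),\qquad P_\eps(h)=|h|^\beta+\eps|h|^{-\beta}.
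\]
The quotient equals $D^2w(z)h\cdot h/|h|^2+O(|h|^{2\beta})$. So, if $r$ is small, $\Phi_\eps\ge(\nu-\eta)(z)+P_\eps(h)/2$. Choosing $z=x$ and $h$ an eigenvector for $\nu(x)$ with $|h|^\beta=\sqrt\eps$, we see that $c_\eps=\min\Phi_\eps\to0$ as $\eps\to0$. The minimum points $(z,h)$ therefore satisfy $z\to x$, $P_\eps(h)\to0$ and $\delta:=|h|\to0$. In particular they are interior. Along a sequence, $h/\delta\to e$.

With $R(h)=|h|^2(P_\eps(h)-c_\eps)$, the function
\[
\Psi(z,h)=w(z+h)+w(z-h)-2w(z)-|h|^2\eta(z)+R(h)
\]
attains its minimum $0$ at $(z,h)$, and there $|R|+\delta|\nabla R|+\delta^2|D^2R|=o(\delta^2)$.

The subscripts $\pm$ and $0$ will denote values at $z\pm h$ and $z$; thus $\kappa_\pm=\kappa(w_\pm)$ and $\sigma_\pm=\sigma(\nabla w_\pm)$. Quantities without subscript are evaluated at $x$. From $\Psi=0$ and $\nabla\Psi=0$,
\be\label{first}
\begin{gathered}
w_++w_--2w_0=\delta^2\nu+o(\delta^2),\\
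\nabla w_++\nabla w_--2\nabla w_0=\delta^2\nabla\eta+o(\delta^2),\qquad\nabla w_+-\nabla w_-=2\delta\nu e+o(\delta).
\end{gathered}
\ee

\emph{Step 2: choice of the variations.} Let $\bar\kappa=(\kappa_++\kappa_-)/2$, and define symmetric matrices $S,T$ by
\[
S\pm T=\frac{\kappa_\pm}{\bar\kappa}\,\sigma_\pm .
\]
We have $\kappa_\pm/\bar\kappa=1\pm\delta\vartheta_\eps$, where along a subsequence $\vartheta_\eps\to\vartheta$ with $|\vartheta|\le C|\nabla w|$. By \eqref{first} and Taylor's formula,
\be\label{ST}
\begin{gathered}
S=\sigma_0+\frac{\delta^2}2\Big(D\sigma[\nabla\eta]+\nu^2D^2\sigma[e,e]+2\vartheta\nu\,D\sigma[e]\Big)+o(\delta^2),\\
T=\delta\big(\nu\,D\sigma[e]+\vartheta\sigma\big)+o(\delta).
\end{gathered}
\ee
The second derivatives of $\Psi$ in the directions $(Se_i,Te_i)$, where $(e_i)$ is the standard basis, are non-negative. Summing over $i$ gives
\be\label{second}
\begin{split}
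&\sum_\pm\tr\big((S\pm T)^2D^2w_\pm\big)-2\tr\big(S^2D^2w_0\big)\\
&\qquad\ge\delta^2\tr\big(S^2D^2\eta\big)+4\,Th\cdot S\nabla\eta+2\nu\tr (T^2)+o(\delta^2).
\end{split}
\ee

\emph{Step 3: conclusion.} By \eqref{eqw}, the sum over $\pm$ equals $(\kappa_++\kappa_-)/\bar\kappa^2=2/\bar\kappa$. By the convexity of $\kappa$ and \eqref{first},
\[
\frac2{\bar\kappa}\le\frac2{\kappa((w_++w_-)/2)}\le\frac2{\kappa_0}+C\delta^2\nu+o(\delta^2).
\]
By \eqref{ST}, \eqref{bounds} and $Da=\sigma\,D\sigma+D\sigma\,\sigma$,
\[
2\tr\big(S^2D^2w_0\big)\ge\frac2{\kappa_0}+\delta^2\tr\big(Da[\nabla\eta]D^2w\big)-C\delta^2\Big(\frac{\nu^2}{|\nabla w|^2}+\nu\Big)+o(\delta^2)
\]
and
\[
|Th\cdot S\nabla\eta|\le C\delta^2\big(\nu|\nabla w|^{p-3}+|\nabla w|^{p-1}\big)|\nabla\eta|+o(\delta^2).
\]
Insert these estimates in \eqref{second}, discard $2\nu\tr(T^2)\ge0$, divide by $\delta^2$ and pass to the limit.
\end{proof}

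\begin{proof}[Proof of Theorem \ref{T2}\,(1)]
By Lemma \ref{key}, locally in $\Omega\setminus K$ the function $\nu\ge0$ satisfies the uniformly elliptic inequality $\tr(a(\nabla w)D^2\nu)\le C(\nu+|\nabla\nu|)$ in the viscosity sense. Hopf's proof of the strong maximum principle uses only smooth barriers, so it applies to $\nu$. As $\Omega\setminus K$ is connected, either $\nu\equiv0$ or $\nu>0$ there.

Fix $y\notin\overline\Omega$. For small $\eps>0$, the function $w-\eps|\cdot-y|^2$ has a minimum point in $\Omega$. At that point $\nabla w\ne0$ and $\nu\ge2\eps$. Hence $\nu>0$ in $\Omega\setminus K$.
\end{proof}

\subsection{Uniqueness of the critical point}
Assume now that $\max u<M$. Then \eqref{bounds} and Lemma \ref{key} hold with $\mathcal C=\{w\le s_0\}$ for a small $s_0>0$.

\begin{lemma}\label{blow}
For every $\Lambda>0$ there is $s_\Lambda>0$ such that $\nu\ge\Lambda w$ in $\{0<w<s_\Lambda\}$.
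\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,K)$. We first claim that
\be\label{grad}
w\le d\,|\nabla w|,\qquad|\nabla w|^p\le C_1w\qquad\text{in }\mathcal C.
\ee
The first inequality follows from convexity. For the second, \eqref{bounds} shows that, for large $C_1$, the quantity $|\nabla w|^p-C_1w$ is non-decreasing along the trajectories of $\dot x=-\nabla w(x)$ in $\mathcal C\setminus K$. These trajectories approach $K$, where the quantity vanishes.

Consider the functions
\be\label{chi}
\chi(s)=c_1s^\gamma-c_2,\qquad c_1>0,\quad c_2\ge0,
\ee
with $\gamma\in(1/2,1)$. Since $Da(\xi)[\xi]=\big(p-2-p(p-1)|\xi|^p/b(\xi)\big)a(\xi)$, equation \eqref{eqw} gives
\[
\mathcal L\chi(w)=\frac{(p-1)\,\chi'(w)}{b(\nabla w)}\Big(\frac{p-|\nabla w|^p}{\kappa(w)}-(1-\gamma)\frac{|\nabla w|^p}{w}\Big).
\]
By \eqref{grad}, we can fix $\gamma$ close to $1$ and reduce $s_0$ so that $\mathcal L\chi(w)\ge c_0\chi'(w)$ in $\mathcal C\setminus K$. Here $c_0>0$ does not depend on $c_1,c_2$.

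Suppose that $\chi(w)$ touches $\nu$ from below at a point of $\mathcal C\setminus K$ where $\nu\le\Lambda w$. There we also have $\nu=\chi(w)\le2w\chi'(w)$. Dividing \eqref{ineq} by $\chi'(w)$ and using \eqref{grad}, we get
\[
c_0\le C\big(w+\Lambda d^2+\Lambda d\,|\nabla w|^{p-1}+|\nabla w|^p\big).
\]
The right-hand side tends to $0$ as $w\to0$. So there is $s_1\in(0,s_0)$, independent of $c_1,c_2$, such that no such contact occurs in $\{0<w<s_1\}$.

For $s_*\in(0,s_1)$, let
\[
\chi_*(s)=\frac\Lambda\gamma\big(s_*^{1-\gamma}s^\gamma-(1-\gamma)s_*\big).
\]
Then $\chi_*(s)\le\Lambda s$, with equality at $s_*$, and $\chi_*(0)<0$. By Theorem \ref{T2}\,(1), $\min_{\{w=s_1\}}\nu>0$, and this minimum exceeds $\chi_*(s_1)$ for all small $s_*$. Thus $\nu-\chi_*(w)$ is positive near $K$ and on $\{w=s_1\}$.

If it were negative somewhere in $\{0<w<s_1\}$, it would attain a negative minimum there. A function of the form \eqref{chi} would then touch $\nu$ from below at a point where $\nu<\chi_*(w)\le\Lambda w$, which we have excluded. Hence $\nu\ge\chi_*(s_*)=\Lambda s_*$ on $\{w=s_*\}$ for all small $s_*$.
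\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(2)]
Suppose that the convex set $K$ contains a segment $[x_0-2le,x_0+2le]$, with $l>0$ and $|e|=1$. Let $\omega(r)=\max_{\overline B_r(x_0)}w$. Near $x_0$ we have $-\Delta_pu\ge c$, and by convexity $|\nabla u|\le C|\nabla w|\le C\omega(r)/r$ in $B_{r/2}(x_0)$. Testing the equation with a cut-off supported in this ball gives $c\,r^N\le Cr^{N-1}(\omega(r)/r)^{p-1}$, that is,
\be\label{nondeg}
\omega(r)\ge c\,r^{p'}\qquad\text{for small }r.
\ee

Fix $\Lambda$ with $2\cosh(l\sqrt\Lambda)>2^{p'}$. Choose $|y|\le r$ with $w(x_0+y)=\omega(r)$, and let $j(s)=w(x_0+y+se)$. Replacing $e$ by $-e$ if necessary, we may assume $j'(0)\ge0$. The point $x_0+y+se$ is the midpoint of $x_0+2y$ and $x_0+2se\in K$, so by convexity
\[
0<\omega(r)\le j(s)\le\tfrac12\,\omega(2r)\qquad\text{for }s\in[0,l].
\]
For small $r$, Lemma \ref{blow} gives $j''\ge\Lambda j$ on $[0,l]$, and therefore
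\[
\omega(2r)\ge2j(l)\ge2\cosh(l\sqrt\Lambda)\,\omega(r).
\]
Iterating this along dyadic radii contradicts \eqref{nondeg}. So $K$ is a point, and strict concavity follows from part (1).
\end{proof}

\subsection{Superlinear reactions}
This subsection is devoted to the following result.

\begin{proposition}\label{super}
Assume \eqref{H} with $M=+\infty$, $q_0>p$, $p\le q_\infty<p^*$ and
\[
\ell:=\lim_{t\to+\infty}f(t)/t^{p-1}\in(\lambda_1(\Omega),+\infty].
\]
Then \eqref{P} has a solution $u$ with $\varphi(u)$ concave.
\end{proposition}

Since $q_0>p$, we have $F(t)=o(t^p)$ at $0$, so the monotone function $f(t)/t^{p-1}$ tends to $0$ there. Fix $m_0>0$ with $f(m_0)<\lambda_1(\Omega)\,m_0^{p-1}$. Consider the following two arcs of pairs $(G,\rho)\in C^1([0,1])\times\R$:
\[
\text{(I)}\quad\Big(t^q,\ \frac p\ell\Big),\quad p\le q\le q_\infty;\qquad\qquad\text{(II)}\quad\Big(\frac{F(mt)}{F(m)},\ \frac{m^p}{F(m)}\Big),\quad m_0\le m<+\infty.
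\]
If $\ell$ is finite, then $q_\infty=p$ and arc (I) is a single point.

Each $g=G'$ is the restriction of a reaction satisfying \eqref{H} with $M=+\infty$. Moreover $G(1)=1$, $tg/G\ge p$ and $p\le g(1)\le Q(m_0)$. By Lemma \ref{lemf}, $0\le g'\le g^2/G$ and $g\le g(1)G^{1/p'}$. Hence
\be\label{holder}
0\le\big(g^{1/(p-1)}\big)'\le Q(m_0)^{p'}/(p-1),
\ee
and the functions $g$ are uniformly H\"older continuous on $[0,1]$. As $m\to+\infty$, we have $m^p/F(m)\to p/\ell$ and
\[
\frac{F(mt)}{F(m)}=\exp\Big(-\int_t^1\frac{Q(ms)}{s}\,ds\Big)\to t^{q_\infty},
\]
the convergence being in $C^1([0,1])$ by \eqref{holder}. So the two arcs form a continuous path $(G_\tau,\rho_\tau)$, $\tau\in[0,1]$, which starts at $G_0=t^p$ and ends at $m=m_0$. Let $g_\tau=G_\tau'$ and $\varphi_\tau(t)=\int_1^tG_\tau^{-1/p}$. Since $G_\tau\le t^p$, we have $\varphi_\tau\le\log$ on $(0,1]$.

For a bounded convex domain $D$, we consider the solutions $(\tau,\mu,z)$ of
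\be\label{Pt}
-\Delta_pz=\mu\,g_\tau(z)\ \text{ in }D,\qquad 0<z\in W^{1,p}_0(D),\qquad\max z=1,\qquad\mu>0.
\ee
We call such a solution \emph{good} if $\varphi_\tau(z)$ is concave. On arc (II), $u=mz$ solves $-\Delta_pu=\mu\rho_\tau f(u)$, and $\varphi_\tau(z)$ is an increasing affine function of $\varphi(u)$. We therefore look for a good solution with $\mu\rho_\tau=1$. Fix a ball $B\Subset\Omega$.

\begin{lemma}\label{apriori}
There is $\bar\mu$ such that $\mu\le\bar\mu$ for every good solution with $\mu\rho_\tau\le1$, in any convex domain $D$ with $B\subseteq D\subseteq\Omega$.
\end{lemma}

\begin{proof}
Otherwise there are such solutions $(\tau_n,\mu_n,z_n)$ in domains $D_n$, with $\mu_n\to+\infty$, $\tau_n\to\tau$, and maximum points $x_n\to\bar x$. Then $\rho_\tau=0$, so $G_\tau=t^q$ with $p\le q<p^*$.

By Lemma \ref{lip}, the functions $U_n(x)=z_n(x_n+\mu_n^{-1/p}x)$ are uniformly Lipschitz. A subsequence converges locally uniformly to some $U$ with $U(0)=1$ and convex super-level sets. In the convex set $\{U>0\}$ we have $-\Delta_pU=qU^{q-1}$, and $\varphi_\tau(U)$ is concave.

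Let $\Gamma=\bigcup_{s>0}s(B-\bar x)$. The convex sets $\mu_n^{1/p}(D_n-x_n)$ contain a fixed ball $B_r(0)$, and they eventually contain any compact subset of the open cone $\Gamma$. So $U$ solves the equation in the connected set $B_r(0)\cup\Gamma$, and it is positive there by the strong minimum principle. This contradicts Lemma \ref{liou}.
\end{proof}

\begin{lemma}\label{open}
Let $D$ be smooth and strongly convex. If solutions $(\tau_n,\mu_n,z_n)$ of \eqref{Pt} converge in $\R^2\times C^0(\overline D)$ to a good solution $(\tau,\mu,z)$, then they are good for large $n$.
\end{lemma}

\begin{proof}
Let $v_n=\varphi_{\tau_n}(z_n)$ and $v=\varphi_\tau(z)$. By Theorem \ref{T2} and Hopf's lemma, $z$ has a single critical point $x_0$ in $\overline D$. By \eqref{holder} and regularity theory, $z_n\to z$ in $C^1(\overline D)$, and in $C^2$ on compact subsets of $\overline D\setminus\{x_0\}$.

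\emph{Step 1: for every $r>0$ and all large $n$, $D^2v_n<0$ in $D\setminus B_r(x_0)$.} On compact subsets of $D\setminus\{x_0\}$ this follows from Theorem \ref{T2}. Near $\partial D$ we argue as in \cite{Kor}. On $\partial D$, the matrix $D^2z$ is negative definite on $\nabla z^\perp$. So there is $R>0$ such that $D^2z-R\,\nabla z\otimes\nabla z<0$ and $z<1/R$ in a compact neighbourhood of $\partial D$ in $\overline D$. The same holds there for $z_n$ when $n$ is large. Since $tg_\tau/G_\tau\ge p$, in this neighbourhood
\[
G_{\tau_n}(z_n)^{1/p}D^2v_n\le D^2z_n-\frac{\nabla z_n\otimes\nabla z_n}{z_n}<0.
\]

\emph{Step 2: if $y_n\ne y_n'$ both maximise $x\mapsto v_n(x)-\xi_n\cdot x$ in $D$, then $y_n,y_n'\to x_0$.} Pass to a subsequence with $y_n\to y$ and $y'_n\to y'$. Since $v_n$ is not strictly concave on $[y_n,y_n']$, Step 1 gives $x_0\in[y,y']$.

Suppose that $|\xi_n|\to+\infty$ and $\xi_n/|\xi_n|\to e$. From $v_n\le0$ we get $-\xi_n\cdot y_n\ge v_n(x)-\xi_n\cdot x$ for all $x\in D$. Hence $y$ minimises $x\mapsto e\cdot x$ on $\overline D$. So does $y'$, and therefore so does the interior point $x_0$, which is absurd.

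We may thus assume $\xi_n\to\xi$. Then $v_n(y_n)$ and $v_n(y'_n)$ are bounded, and $v_n\le\log z_n$ shows that $y,y'\in D$. Both points maximise the strictly concave function $v(x)-\xi\cdot x$, so $y=y'=x_0$.

\emph{Step 3: comparison near $x_0$.} By \eqref{holder} and $g_\tau(1)\ge p$, there is $c\in(0,1)$ such that $g_\tau(t)/(t-c)^{p-1}$ is strictly decreasing on $(c,1]$ for every $\tau$. Fix $r$ such that $z_n>c$ in $\overline B_r(x_0)$ for large $n$.

Let $\hat v_n$ be the concave envelope of $v_n$. A point where $\hat v_n>v_n$ is a convex combination of at least two distinct maximisers of $v_n(x)-\xi\cdot x$, for some $\xi$. By Step 2, $\hat v_n=v_n$ outside $B_{r/2}(x_0)$ for large $n$. By Proposition \ref{path}, $\hat z_n=\varphi_{\tau_n}^{-1}(\hat v_n)\ge z_n$ is a weak subsolution of the equation for $z_n$.

Let $\zeta=(\hat z_n-c)^p-(z_n-c)^p\ge0$ in $B_r(x_0)$, where it has compact support. As in \cite{DS}, test the inequality for $\hat z_n$ with $\zeta/(\hat z_n-c)^{p-1}$ and the equation for $z_n$ with $\zeta/(z_n-c)^{p-1}$. Subtracting and using Picone's inequality twice, we find
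\[
\int_{B_r(x_0)}\Big(\frac{g_{\tau_n}(\hat z_n)}{(\hat z_n-c)^{p-1}}-\frac{g_{\tau_n}(z_n)}{(z_n-c)^{p-1}}\Big)\zeta\,dx\ge0.
\]
By the choice of $c$, this forces $\hat z_n=z_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
First let $D$ be smooth and strongly convex, with $B\subseteq D\subseteq\Omega$ and $\lambda_1(D)<\ell$. Choose $\eps>0$ with $\eps^{1-p}>\max\{\bar\mu,\lambda_1(D)\}$. Let $\mathcal K=\{z\in C^0(\overline D):0\le z\le1\}$. For $(\tau,z)\in[0,1]\times\mathcal K$, let $y\in W^{1,p}_0(D)$ solve $-\Delta_py=g_\tau(z)+1-\|z\|_\infty$, and set
\[
\mathcal T(\tau,z)=\frac{y}{\max\{\|y\|_\infty,\eps\}},\qquad\mu=\mu(\tau,z)=\max\{\|y\|_\infty,\eps\}^{1-p}.
\]
Both maps are continuous, and $\mathcal T$ is compact with values in $\mathcal K$. Composing $\mathcal T$ with the truncation onto $\mathcal K$, we can apply the Leray--Schauder continuation theorem \cite{LS} in the ball of radius $2$, where the degree is $1$. It provides a connected set $\mathcal S$ of pairs with $z=\mathcal T(\tau,z)$ that meets both $\{\tau=0\}$ and $\{\tau=1\}$.

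On $\mathcal S$ we have $-\Delta_pz=\mu(g_\tau(z)+1-\|z\|_\infty)$, hence $z>0$. If $\mu<\eps^{1-p}$, then $\|z\|_\infty=1$ and \eqref{Pt} holds. Let $\mathcal G$ be the closed subset of $\mathcal S$ formed by the good solutions of \eqref{Pt} with $\mu\rho_\tau\le1$.

At the points of $\mathcal S$ with $\tau=0$, \eqref{picone} gives $p\mu\le\lambda_1(D)$. So \eqref{Pt} holds, $\mu\rho_0\le\lambda_1(D)/\ell<1$, and the solution is good by Theorem \ref{T1}\,(2). Thus $\mathcal G\ne\emptyset$. On the other hand, $\mathcal G$ has no point with $\tau=1$, since $u=m_0z\in W^{1,p}_0(D)$ would satisfy $-\Delta_pu\le f(u)<\lambda_1(D)u^{p-1}$.

If $\mu\rho_\tau<1$ on all of $\mathcal G$, then Lemmas \ref{apriori} and \ref{open} show that $\mathcal G$ is open in $\mathcal S$, contradicting connectedness. So there is a good solution in $D$ with $\mu\rho_\tau=1$.

Now exhaust $\Omega$ by smooth strongly convex domains $D_n$. For large $n$ we have $B\subseteq D_n$ and $\lambda_1(D_n)<\ell$. By Lemmas \ref{apriori} and \ref{lip}, a subsequence of the solutions just found converges to a good solution $(\tau,\mu,z)$ in $\Omega$ with $\mu\rho_\tau=1$. If $\tau$ were on arc (I), then $\ell$ would be finite and $-\Delta_pz=\ell z^{p-1}$. This contradicts \eqref{picone}, because $\ell>\lambda_1(\Omega)$. So $\tau$ is on arc (II), and $u=mz$ is the required solution.
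\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T1}\,(1)]
Let $u_0$ be a solution of \eqref{P}. If $q_0\le p$, then $\varphi(u_0)$ is concave by Lemma \ref{lemf} and part (2). So let $q_0>p$.

\emph{Case 1: $M<+\infty$ or $q_\infty<p$.} Then $f(t)=o(t^{p-1})$ at infinity. Let $\tilde J$ be the energy associated with the reaction $f(\max\{t,u_0(x)\})$. It is coercive, so it has a minimiser $u\in W^{1,p}_0(\Omega)$, which is bounded by Moser iteration. Testing the equations for $u$ and $u_0$ with $(u_0-u)_+$ shows that $u\ge u_0$, so $u$ solves \eqref{P}. Since $\tilde J-J$ is constant on $\{z\ge u_0\}$, the solution $u$ minimises from above, and part (2) applies.

\emph{Case 2: $M=+\infty$ and $q_\infty\ge p$.} Since $tf(t)\ge q_\infty F(t)$, Lemma \ref{poho} applied to $u_0$ gives $q_\infty<p^*$. Moreover $f(t)/t^{p-1}$ is non-decreasing, with limits $0$ at $0$ and $\ell>0$ at infinity. Hence
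\[
\lambda_1(\Omega)\int_\Omega u_0^p\,dx\le\int_\Omega f(u_0)\,u_0\,dx<\ell\int_\Omega u_0^p\,dx,
\]
and Proposition \ref{super} applies.
\end{proof}

\end{document}
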